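\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks[3]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp estimates for the fractional discrete Laplacian]
{The Dirichlet problem for the fractional discrete Laplacian, optimal regularity and sharp error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $(-\Delta_h)^su=f$ with zero exterior data on the mesh $h\Z^n$, for all $n\geq1$ and $0<s<1$. For $2s<n$ and compactly supported $C^\alpha$ data, the solution in a ball of radius $R$ approximates the solution of the fractional Poisson problem in $\R^n$ with an error of exact order $h^\alpha+R^{2s-n}$.

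In every bounded Lipschitz domain we find the optimal modulus of continuity of $u$, uniformly in $h$, and the exact order of the error in the maximum norm. In particular we prove the $C^{0,s}$ conjecture of Ciaurri, Roncal, Stinga, Torrea and Varona. For Lipschitz data the error is $O(h)$ in the interior, and it is $O(h(\delta+h)^{s-1})$ at distance $\delta$ from the boundary under an exterior ball condition. Finally, for smooth domains whose normal is almost everywhere irrational, we compute the leading term of the error.
\end{abstract}

\maketitle

\section{Introduction and main results}

Solutions to nonlocal elliptic problems are seldom smooth up to the boundary. The model case is the fractional Laplacian
\[
(-\Delta)^sU(x)=c_{n,s}\operatorname{P.V.}\int_{\R^n}\frac{U(x)-U(y)}{|x-y|^{n+2s}}\,dy,\qquad 0<s<1,
\]
with the Dirichlet problem
\begin{equation}\label{eq:cont}
(-\Delta)^sU=F\ \text{ in }\Omega,\qquad U=0\ \text{ in }\R^n\setminus\Omega.
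\end{equation}
Even for $F=1$ in a ball, $U$ behaves like the $s$-th power of the distance to the boundary. This is the main obstacle in the analysis of finite difference methods, since the usual consistency estimates ask for derivatives that $U$ does not have.

A natural discretization is the fractional power of the standard discrete Laplacian $\Delta_h$ on $\Z^n_h=h\Z^n$:
\begin{equation}\label{eq:def}
(-\Delta_h)^su(x)=\frac1{\Gamma(-s)}\int_0^\infty\big(e^{t\Delta_h}u-u\big)(x)\frac{dt}{t^{1+s}}
=\frac1{h^{2s}}\sum_{m\in\Z^n\setminus\{0\}}K(m)\big(u(x)-u(x+hm)\big).
\end{equation}
The kernel $K$ is even, positive and summable. We put $\Omega^h=\Omega\cap\Z^n_h$, denote by $r_h$ the restriction to the mesh, and consider
\begin{equation}\label{eq:disc}
(-\Delta_h)^su=f\ \text{ in }\Omega^h,\qquad u=0\ \text{ in }\Z^n_h\setminus\Omega^h.
\end{equation}

Ciaurri, Roncal, Stinga, Torrea and Varona \cite{CRSTV} studied \eqref{eq:disc} for $n=1$. Their main approximation theorem concerns $U=(-\Delta)^{-s}F$, where $F\in C^{0,\alpha}$ is supported in $B_{R_0}$ and $\alpha+2s<1$. If $\Omega=B_R$, $f=r_hF$ and $R>\max\{2R_0,h^{-\alpha}\}$, it gives
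\begin{equation}\label{eq:old}
\|u-r_hU\|_{\ell^\infty(B_R^h)}\leq C\|F\|_{C^{0,\alpha}}R^{2s}h^\alpha.
\end{equation}
They left open the higher dimensional case and the approximation of \eqref{eq:cont}, and conjectured that $u$ is H\"older continuous of order $s$.

In several dimensions \eqref{eq:disc} is known as the fractional centered difference scheme. Error estimates for it, such as those of Hao, Zhang and Du \cite{HZD}, assume that $U$ is rather smooth across $\partial\Omega$. Huang and Shen \cite{HS} point out that this excludes the typical solutions of \eqref{eq:cont}. They report the observed rates $h^s$ in $L^\infty$ and $h^{\min\{1,s+1/2\}}$ in $L^2$. Maximum norm estimates that allow the boundary singularity are available for other methods, in Lipschitz domains with an exterior ball condition. See Han and Wu \cite{HW} for a two-scale monotone scheme, and Li and Wu \cite{LW} for finite elements, with $s\leq1/2$ and up to logarithmic factors.

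In this paper we settle the three questions of \cite{CRSTV}. Throughout, $n\geq1$, $0<s<1$ and $0<h\leq1$. We write $C^\alpha$ for $C^{0,\alpha}$ if $0<\alpha\leq1$ and for $C^{1,\alpha-1}$ if $1<\alpha\leq2$, and we set $k_h(x)=h^{-n}k(x/h)$ for a kernel $k$. The first result is the optimal form of \eqref{eq:old}.

\begin{thm}[The Poisson problem in the whole space]\label{thm:whole}
Let $0<\alpha\leq2$ and let $u$ solve \eqref{eq:disc} with $\Omega=B_R$.
\begin{enumerate}[$(a)$]
\item Let $2s<n$ and $R\geq2R_0>0$. If $F\in C^\alpha$ is supported in $B_{R_0}$, $U=(-\Delta)^{-s}F$ and $f=r_hF$, then
\[
\|u-r_hU\|_{\ell^\infty(\Z^n_h)}\leq C\|F\|_{C^\alpha}\big(h^\alpha+R^{2s-n}\big).
\]
\item For all $h$ and $R$ as in $(a)$ there is such an $F$, with $\|F\|_{C^\alpha}=1$, for which $\|u-r_hU\|_{\ell^\infty(B_R^h)}\geq c(h^\alpha+R^{2s-n})$.
\item Let $n$ and $s$ be arbitrary, with $\alpha+2s\neq2$. Let $U$ be bounded and continuous, with $(-\Delta)^sU=F\in C^\alpha$ in $\R^n$. If $f=r_h(\varphi_h*F)$, with the mollifier $\varphi$ of Lemma~\ref{lem:kernels}, then
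\[
\|u-r_hU\|_{\ell^\infty(\Z^n_h)}\leq C\|F\|_{C^\alpha}h^{\min\{\alpha+2s,2\}}+\sup_{|x|\geq R}|U(x)|.
\]
\end{enumerate}
\end{thm}

The best rate that \eqref{eq:old} can give is $h^{\alpha(1-2s)}$, and the bound gets worse as $R$ grows. Theorem~\ref{thm:whole} gives the rate $h^\alpha$ for all large $R$.

From now on $\Omega$ is a bounded Lipschitz domain and $\delta(x)=\dist(x,\partial\Omega)$, $x\in\R^n$. Let $T$ solve \eqref{eq:cont} with $F=1$, and put
\[
\omega(r)=\sup\{T(x):\delta(x)\leq r\}.
\]
One always has $\omega(r)\geq cr^s$ for $r\leq1$. If $\Omega$ satisfies a uniform exterior ball condition, for instance if it is convex or $C^{1,1}$, then also $\omega(r)\leq Cr^s$, by \cite{RS}.

\begin{thm}[Optimal regularity]\label{thm:reg}
For every $f:\Omega^h\to\R$, the solution to \eqref{eq:disc} satisfies
\[
|u(x)-u(y)|\leq C\,\omega(|x-y|)\|f\|_{\ell^\infty},\qquad x,y\in\Z^n_h.
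\]
Under a uniform exterior ball condition, $u$ is therefore H\"older continuous of order $s$, uniformly in $h$.
\end{thm}

By scaling, for $\Omega=B_R$ and $h\leq R$ we get $|u(x)-u(y)|\leq C_{n,s}R^s|x-y|^s\|f\|_{\ell^\infty}$. This proves the conjecture of \cite{CRSTV} in all dimensions. The next theorem shows that $u\to T$ when $f=1$, so no smaller modulus than $\omega$ is possible.

\begin{thm}[Exact order of the uniform error]\label{thm:sup}
Let $0<\alpha\leq1$, $F\in C^{0,\alpha}(\overline\Omega)$ and $f=r_hF$. The solutions to \eqref{eq:cont} and \eqref{eq:disc} satisfy
\[
\|u-r_hU\|_{\ell^\infty}\leq C\big(\omega(h)\|F\|_\infty+h^\alpha[F]_\alpha\big).
\]
Both terms are sharp in every $\Omega$ and for every small $h$. There is a translate of $\Omega$ for which $F=1$ gives an error at least $c\,\omega(h)$, and there is $F$ with $\|F\|_{C^{0,\alpha}}=1$ that gives an error at least $ch^\alpha$.
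\end{thm}

The term $\omega(h)$ comes from a boundary layer, and it does not pollute the interior, even when $\Omega$ has reentrant corners. We use the norms $\|w\|_{\ell^p_h}=(h^n\sum_x|w(x)|^p)^{1/p}$.

\begin{thm}[First order convergence]\label{thm:first}
Let $F$, $f$, $U$ and $u$ be as in Theorem~\ref{thm:sup}.
\begin{enumerate}[$(a)$]
\item For every compact set $\mathcal K\subset\Omega$,
\[
\|u-r_hU\|_{\ell^1_h}+\|u-r_hU\|_{\ell^\infty(\mathcal K\cap\Z^n_h)}\leq C_{\mathcal K}\big(h\|F\|_\infty+h^\alpha[F]_\alpha\big).
\]
\item If $\Omega$ satisfies a uniform exterior ball condition then, for $x\in\Omega^h$,
\[
|u(x)-U(x)|\leq C\Big(h\,(\delta(x)+h)^{s-1}\|F\|_\infty+h^\alpha(\delta(x)+h)^s[F]_\alpha\Big).
\]
\end{enumerate}
\end{thm}

For Lipschitz $F$, part $(b)$ gives both rates reported in \cite{HS}, with an additional factor $|\log h|^{1/2}$ in $\ell^2_h$ when $s=1/2$.

Our last result identifies the error. A unit vector $\nu$ is called \emph{irrational} if it is not a multiple of an integer vector. Define
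\begin{equation}\label{eq:kappa}
\sigma(\xi)=\sum_{i=1}^n4\sin^2(\xi_i/2),\qquad
\kappa(\nu)=\frac1\pi\int_0^\infty\log\Big(\frac{t^2}{\sigma(t\nu)}\Big)\frac{dt}{t^2}.
\end{equation}
The function $\kappa$ is positive and continuous on the unit sphere.

\begin{thm}[Leading term of the error]\label{thm:lead}
Let $n\geq2$ and let $\Omega$ be a bounded $C^\infty$ domain whose inner normal $\nu(z)$ is irrational for almost every $z\in\partial\Omega$. Let $F\in C^1(\overline\Omega)$ and $f=r_hF$. Let $W$ be the function that is $s$-harmonic in $\Omega$, vanishes outside $\Omega$ and satisfies
\[
\lim_{\Omega\ni x\to z}\frac{W(x)}{\delta(x)^{s-1}}=s^2\kappa(\nu(z))\lim_{\Omega\ni x\to z}\frac{U(x)}{\delta(x)^s},\qquad z\in\partial\Omega.
\]
Then $u=U+hW+o(h)$ as $h\to0$, uniformly at the mesh points of each compact subset of $\Omega$.
\end{thm}

Thus, to first order, the scheme moves the boundary outwards by $s\kappa(\nu)h$. For $F=1$ we have $W>0$, so the order $h$ in Theorem~\ref{thm:first} is attained at every interior point. The hypothesis on the normal holds for smooth strictly convex domains. It also holds for almost every rotation of any smooth domain, because only countably many directions can be normal on a set of positive surface measure. We do not treat the expansion when this hypothesis fails.

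All the proofs rest on one identity. We construct a compactly supported $\varphi$ and a kernel $\Phi$ decaying like $|x|^{-n-2}$ such that
\[
(-\Delta_h)^s(\Phi_h*U)=\varphi_h*(-\Delta)^sU.
\]
It turns continuous solutions and barriers into exact discrete ones, with no regularity assumption. Its local ancestor is the fact that a second difference is a B-spline average of a second derivative, see \cite{JS}. B-spline averages of the data were used for a different fractional scheme in \cite{DS}. We take from \cite{HW} the use of the indicator function of the domain as a barrier, and from \cite{Sa,BN} the localized translations in Lemma~\ref{lem:L2}. The number $\kappa(\nu)$ is Siegmund's overshoot constant \cite{Si} for a projection of the simple random walk. For the classical Laplacian, first order corrections to harmonic measure were proved for a rotation invariant walk in \cite{JK} and conjectured for lattice walks in \cite{Ke}. When $n=1$, \eqref{eq:disc} can also be approached through the explicit inverses of Fisher--Hartwig Toeplitz matrices \cite{BS}, which we do not use.

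Section~\ref{sec:basic} contains the identity above, and Sections~\ref{sec:whole}--\ref{sec:lead} prove the theorems. Auxiliary estimates and the results quoted from the literature are gathered in Section~\ref{sec:tech}. Constants $C,c>0$ may depend on $n$, $s$, $\alpha$, $R_0$ and on $\Omega$ up to translations, but never on $h$ or $R$. They depend on $F$ only in Section~\ref{sec:lead}. We abbreviate
\[
L=(-\Delta)^s,\qquad L_h=(-\Delta_h)^s,\qquad d(x)=\delta(x)+h,
\]
and we omit $r_h$ from now on.

\section{The discrete maximum principle and an exact consistency formula}\label{sec:basic}

Formula \eqref{eq:def} also defines $L_h$ on bounded functions on $\R^n$, and its Fourier multiplier is $h^{-2s}\sigma(h\xi)^s$. By Lemma~\ref{lem:K}, $K(m)$ is comparable to $|m|^{-n-2s}$. Let $\Sigma=\sum_mK(m)$. The operator $L_h$ is symmetric for the scalar product $\langle\cdot,\cdot\rangle$ of $\ell^2_h$.

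\begin{lem}\label{lem:max}
Let $D\subset\Z^n_h$ be finite.
\begin{enumerate}[$(a)$]
\item If $w$ is bounded, $L_hw\geq0$ in $D$ and $w\geq0$ off $D$, then $w\geq0$, and $w(x)\geq\Sigma^{-1}K(m)w(x+hm)$ for $x\in D$ and $m\neq0$.
\item The Dirichlet problem in $D$ is uniquely solvable. If $T_D$ is the solution with right hand side $1$ and $w$ vanishes off $D$, then $\|w\|_{\ell^1_h}\leq\langle|L_hw|,T_D\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
At a negative minimum we would have $L_hw<0$. So $w\geq0$, and $(a)$ follows from $\Sigma w(x)\geq\sum_mK(m)w(x+hm)$. This gives uniqueness, hence existence. If $w'$ is the solution with right hand side $|L_hw|$, then $|w|\leq w'$ and $\|w'\|_{\ell^1_h}=\langle w',L_hT_D\rangle=\langle|L_hw|,T_D\rangle$.
\end{proof}

\begin{lem}\label{lem:kernels}
There are $\ell\geq1$, even functions $0\leq\varphi\in C_c^\infty(B_\ell)$ and $\Phi\in C(\R^n)$, both of integral one, and a Schwartz function $\eta$, with the following properties.
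\begin{enumerate}[$(a)$]
\item $|\Phi(x)|\leq C(1+|x|)^{-n-2}$, and $|\partial^\gamma(\widehat\Phi-1)(\xi)|\leq C|\xi|^{2-|\gamma|}$ for $0<|\xi|\leq1$ and $|\gamma|\leq n+3$.
\item For $U\in L^1+L^\infty$ we have $L_h(\Phi_h*U)=(L\varphi_h)*U$. In particular, if $LU=F$ in $B_{\ell h}(x)$ in the sense of distributions, then
\begin{equation}\label{eq:key}
L_h(\Phi_h*U)(x)=(\varphi_h*F)(x).
\end{equation}
\item $(\varphi*\eta)(0)=1$, and $(\varphi*\eta)(m)=0$ for $m\in\Z^n\setminus\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use $\widehat k(\xi)=\int k(x)e^{-ix\cdot\xi}dx$. Take an even $0\leq\rho\in C_c^\infty$ of integral one, with support so small that $\widehat\rho>0$ on $[-2\pi,2\pi]^n$. Define
\[
\widehat\varphi(\xi)=\widehat\rho(\xi)\prod_{i=1}^n\Big(\frac{\sin(\xi_i/2)}{\xi_i/2}\Big)^{n+5},\qquad
\widehat\Phi(\xi)=\widehat\varphi(\xi)\,\frac{|\xi|^{2s}}{\sigma(\xi)^s}.
\]
Thus $\varphi$ is the convolution of $\rho$ with a B-spline. The Schwartz function $\widehat\varphi$ vanishes to order $n+5$ at $2\pi k$, for each $k\in\Z^n\setminus\{0\}$. On the cube $2\pi k+[-\pi,\pi]^n$, Taylor's formula and the bound $|\partial^\gamma\sigma^{-s}|\leq C|\xi-2\pi k|^{-2s-|\gamma|}$ give
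\[
|\partial^\gamma\widehat\Phi(\xi)|\leq C_N|k|^{-N}|\xi-2\pi k|^{n+5-2s-|\gamma|},\qquad|\gamma|\leq n+3,
\]
for every $N$. So, away from the origin, $\widehat\Phi$ is of class $C^{n+3}$ with rapidly decreasing derivatives.

Near the origin, $\widehat\varphi-1$ and $\sigma(\xi)/|\xi|^2-1$ have derivatives of order $\gamma$ bounded by $C|\xi|^{2-|\gamma|}$. Hence so does $\widehat\Phi-1$. Let $\chi\in C_c^\infty(B_1)$ be equal to $1$ near $0$, and write $\widehat\Phi=\chi+\chi(\widehat\Phi-1)+(1-\chi)\widehat\Phi$. Applying Lemma~\ref{lem:symbol} to the middle term we obtain $(a)$.

The continuous integrable functions $L_h\Phi_h$ and $L\varphi_h$ have the same Fourier transform, which gives $(b)$. For $(c)$, take an even $\theta\in C_c^\infty((-2\pi,2\pi)^n)$ with $\sum_k\theta(\cdot+2\pi k)=1$, and set $\widehat\eta=\theta/\widehat\varphi$.
\end{proof}

We record two bounds for later use:
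\begin{equation}\label{eq:decay}
|\Phi_h(x)|\leq Ch^2(h+|x|)^{-n-2},\qquad|L\varphi_h(x)|\leq C(h+|x|)^{-n-2s}.
\end{equation}

\begin{lem}\label{lem:local}
Let $r>0$ and $x\in\Z^n_h$. If $e\in\ell^1_h$ and $L_he=0$ in $B_{2r}(x)\cap\Z^n_h$, then $|e(x)|\leq C_r\|e\|_{\ell^1_h}$.
\end{lem}

\begin{proof}
Let $x=0$. Let $\Psi$ be the fundamental solution of $L$ multiplied by a smooth cutoff that is supported in $B_r$ and equals $1$ near $0$. Then $\Psi\in L^1$, and $L\Psi$ is the Dirac mass plus a smooth bounded function. Put $w=\Phi_h*\eta_h*\Psi$. By Lemma~\ref{lem:kernels}, $L_hw=h^{-n}\one_{\{0\}}+O(1)$ on the mesh, and $|w|\leq C_rh^2$ outside $B_{2r}$. From $\langle e,L_hw\rangle=\langle L_he,w\rangle$ we get
\[
|e(0)|\leq C_r\|e\|_{\ell^1_h}+C_rh^2\|L_he\|_{\ell^1_h}.
\]
Finally, $\|L_he\|_{\ell^1_h}\leq2\Sigma h^{-2s}\|e\|_{\ell^1_h}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:whole}}\label{sec:whole}

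Let $\|F\|_{C^\alpha}\leq1$ and $v=\Phi_h*U$, so that $L_hv=\varphi_h*F$ everywhere. We first estimate $v-U$. Let $U_j$, $j\in\Z$, be the Littlewood--Paley pieces of $U$. Then $U_j=2^{-2sj}k_{2^{-j}}*F$ for a fixed even Schwartz function $k$ with mean zero. Hence $\|U_j\|_\infty\leq C2^{-2sj}\min\{1,2^{-j\alpha}\}$. By Lemma~\ref{lem:kernels}$(a)$, the multiplier $\widehat\Phi(h\xi)-1$, smoothly localized to $|\xi|\sim2^j$, has a kernel with $L^1$ norm at most $C\min\{1,4^jh^2\}$. The part of $U$ with frequencies below $2^{-J}$ contributes $o(1)$ to $v-U$ as $J\to\infty$, since $\Phi$ has integral one. Therefore
\begin{equation}\label{eq:LP}
\|v-U\|_\infty\leq C\sum_{j\in\Z}\min\{1,4^jh^2\}\,2^{-2sj}\min\{1,2^{-j\alpha}\}.
\end{equation}
The sum is $O(h^{\min\{\alpha+2s,2\}})$, with an extra logarithm if $\alpha+2s=2$. In all cases it is $O(h^\alpha)$.

\smallskip\noindent$(c)$. Here $L_h(u-v)=0$ in $B_R^h$. By Lemma~\ref{lem:max}, $|u-v|\leq\sup_{|x|\geq R}|v|$, and \eqref{eq:LP} concludes the proof.

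\smallskip\noindent$(a)$. Since $\varphi$ is even, $|F-\varphi_h*F|\leq Ch^\alpha\one_{B_{R_0+\ell}}$. The function $Z=(-\Delta)^{-s}\one_{B_{R_0+2\ell}}$ is bounded because $2s<n$. Let $b=\Phi_h*Z+\|\Phi\|_{L^1}\|Z\|_\infty+1$. Then $1\leq b\leq C$ and, by \eqref{eq:key}, $L_hb\geq\one_{B_{R_0+\ell}}$. Lemma~\ref{lem:max} gives
\[
|u-v|\leq Ch^\alpha b+\sup_{|x|\geq R}|v|.
\]
Now use \eqref{eq:LP} and the bound $|U(x)|\leq CR^{2s-n}$ for $|x|\geq R$.

\smallskip\noindent$(b)$. Let $\mathcal E$ be the supremum of the errors in $B_R^h$ over all data with $\|F\|_{C^\alpha}\leq1$. Fix $0\leq\zeta\in C_c^\infty(B_{R_0})$, $\zeta\neq0$.

First take $F=ch^\alpha\zeta(x)(1-\cos(2\pi x_1/h))$. This function vanishes on the mesh, so $u=0$. The quantity $h^{-\alpha}U(0)$ is positive and continuous in $h\in(0,1]$, and it has a positive limit as $h\to0$ by the Riemann--Lebesgue lemma. Thus $\mathcal E\geq ch^\alpha$.

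Next take $F=c\zeta$ and $w=v-u+Ch^\alpha b$. For large $C$ we have $L_hw\geq0$ in $B_R^h$ and $w\geq U\geq0$ outside. Let $x$ be the last point of $B_R^h$ on the positive $x_1$-axis. By Lemma~\ref{lem:max}$(a)$,
\[
w(x)\geq cU(x+he_1)\geq cR^{2s-n}.
\]
As $w\leq U-u+Ch^\alpha$, we get $\mathcal E\geq cR^{2s-n}-Ch^\alpha$. The two lower bounds together imply $(b)$.\qed

\section{Proof of Theorems~\ref{thm:reg} and~\ref{thm:sup}}\label{sec:sup}

We call $(F,f)$ an \emph{admissible pair} if $|F|\leq1$ in $\Omega$, $|f|\leq1$ in $\Omega^h$, and $f=\varphi_h*F$ at the points of $\Omega^h$ where $\delta\geq\ell h$. For such a pair, $U$ and $u$ denote the solutions to \eqref{eq:cont} and \eqref{eq:disc}, and $v=\Phi_h*U$. By \eqref{eq:key},
\begin{equation}\label{eq:harm}
L_h(u-v)=0\quad\text{in }\{x\in\Omega^h:\delta(x)\geq\ell h\}.
\end{equation}

\begin{prop}\label{prop:sup}
For an admissible pair, $\|v-U\|_\infty+\|u-v\|_{\ell^\infty}\leq C\omega(h)$.
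\end{prop}

\begin{proof}
By Lemma~\ref{lem:omega}, $|U(x-hy)-U(x)|\leq C\omega(h)(1+|y|)^s$. Integrating against $\Phi(y)$ gives $|v-U|\leq C\omega(h)$. Integrating against $h^{-2s}L\varphi(y)$, which has mean zero, gives $|L_hv|\leq Ch^{-2s}\omega(h)$. Also $|f|\leq1\leq Ch^{-2s}\omega(h)$. By \eqref{eq:harm} and \eqref{eq:kill},
\[
|L_h(u-v)|\leq C\omega(h)L_h\one_{\Omega^h}\quad\text{in }\Omega^h.
\]
Off $\Omega^h$ we have $|u-v|=|v-U|\leq C\omega(h)$. Now compare $\pm(u-v)$ with $C\omega(h)(1+\one_{\Omega^h})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}}
Given $f$, let $F(x)=\sum_{y\in\Omega^h}f(y)\eta((x-y)/h)$. Then $\|F\|_\infty\leq C\|f\|_{\ell^\infty}$, and $\varphi_h*F=f$ on $\Omega^h$ by Lemma~\ref{lem:kernels}$(c)$. So $(F,f)$ is admissible after division by $C\|f\|_{\ell^\infty}$. Distinct mesh points satisfy $|x-y|\geq h$. Hence Proposition~\ref{prop:sup} and Lemma~\ref{lem:omega} give, for the normalized pair,
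\[
|u(x)-u(y)|\leq|U(x)-U(y)|+C\omega(h)\leq C\omega(|x-y|).\qed
\]

Taking for $y$ a mesh point outside $\Omega$ with $|x-y|\leq Cd(x)$ (Lemma~\ref{lem:layer}), we also obtain
\begin{equation}\label{eq:stab}
|u(x)|\leq C\omega(d(x))\|f\|_{\ell^\infty},\qquad x\in\Omega^h.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sup}}
Extend $F$ to $\R^n$ without increasing $\|F\|_\infty$ or $[F]_\alpha$. The pair $(F,\varphi_h*F)$ is admissible after division by $\|F\|_\infty$, and $|F-\varphi_h*F|\leq Ch^\alpha[F]_\alpha$. The upper bound follows from Proposition~\ref{prop:sup} and \eqref{eq:stab}.

For $F=h^\alpha(1-\cos(2\pi x_1/h))$ we have $\|F\|_{C^{0,\alpha}}\leq C$ and $u=0$. By the Riemann--Lebesgue lemma and the equicontinuity in Lemma~\ref{lem:omega}, $h^{-\alpha}U\to T$ uniformly. So the error is at least $ch^\alpha$.

Finally let $F=1$, and let $\varepsilon\omega(h)$ be the supremum of the errors over all translates of $\Omega$, or equivalently of the mesh. Lemma~\ref{lem:max}$(a)$, applied on the mesh through $x$, gives
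\begin{equation}\label{eq:chain}
T(x+hm)\leq C_m\big(T(x)+\varepsilon\omega(h)\big),\qquad x\in\overline\Omega,\ m\in\Z^n,
\end{equation}
where the case $x\in\partial\Omega$ follows by continuity. Choose $x_0\in\Omega$ with $\delta(x_0)\leq h$ and $T(x_0)=\omega(h)$, and let $z$ be a nearest boundary point. Since $\Omega$ is Lipschitz and $h$ is small, there is $x_1\in\Omega\cap(x_0+\Z^n_h)$ with $|x_1-x_0|\leq Ch$ and $\delta(x_1)\geq\sqrt nh$. Take $x_2\in z+\Z^n_h$ with $|x_2-x_1|\leq\sqrt nh/2$. We use in turn \eqref{eq:chain} at $x_1$, the Harnack inequality \eqref{eq:harnack}, and \eqref{eq:chain} at $z$:
\[
\omega(h)\leq CT(x_1)+C\varepsilon\omega(h)\leq CT(x_2)+C\varepsilon\omega(h)\leq C\varepsilon\omega(h).
\]
Hence $\varepsilon\geq c$.\qed

\section{Proof of Theorem~\ref{thm:first}}\label{sec:first}

We estimate $u-v$ for admissible pairs, first in $\ell^1_h$ and then pointwise, and afterwards we estimate $v-U$. If $g$ vanishes outside $\Omega$, then \eqref{eq:decay} implies
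\begin{equation}\label{eq:ext}
\|\Phi_h*g\|_{\ell^1_h(\Z^n_h\setminus\Omega^h)}\leq C\int_\Omega\frac{h^2}{d(y)^2}|g(y)|\,dy.
\end{equation}

\begin{prop}\label{prop:L1}
For an admissible pair, $\|u-v\|_{\ell^1_h}\leq Ch$.
\end{prop}

\begin{proof}
Let $t,\tau$ range over $\{h,2h,4h,\dots\}$ and put $\Lambda_t=\{x:t\leq d(x)<2t\}$. Let $X\subset\Lambda_t$ and $Y\subset\Lambda_\tau$. Suppose that one of these sets lies in $\Omega$ and the other in its complement, or that $t\leq Ch$, or that $\tau\geq4t$. Then $h+|x-y|\geq c(t+\tau)$ on $X\times Y$. By \eqref{eq:layer} and Schur's test, the kernel $(h+|x-y|)^{-n-a}$, $a>0$, maps $L^2(Y)$ and $\ell^2_h(Y)$ to $\ell^2_h(X)$ with norm at most
\begin{equation}\label{eq:schur}
C(t\tau)^{1/2}(t+\tau)^{-1-a}.
\end{equation}
Moreover $|U|\leq T$, so Lemma~\ref{lem:L2} gives $\|U\|_{L^2(\Lambda_t)}\leq Ct^{s+1/2}$.

Let $b=v\one_{\Z^n_h\setminus\Omega^h}$ and $w=u-v+b$. Then $w$ vanishes off $\Omega^h$. By \eqref{eq:decay} and \eqref{eq:schur},
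\begin{align*}
\|b\|_{\ell^2_h(\Lambda_\tau)}&\leq Ch^2\sum_t\frac{(t\tau)^{1/2}t^{s+1/2}}{(t+\tau)^3}\leq Ch^2\tau^{s-3/2},\\
\|L_hb\|_{\ell^2_h(\Lambda_t\cap\Omega)}&\leq C\sum_\tau\frac{(t\tau)^{1/2}h^2\tau^{s-3/2}}{(t+\tau)^{1+2s}}\leq Ch^{1+s}t^{-1/2-2s}.
\end{align*}
In $\Omega^h$, the function $L_h(u-v)=f-(L\varphi_h)*U$ is supported where $\delta<\ell h$. In the same way, its $\ell^2_h(\Omega^h)$ norm is at most
\[
Ch^{1/2}+C\sum_\tau(h\tau)^{1/2}\tau^{-1-2s}\tau^{s+1/2}\leq Ch^{1/2-s}.
\]
Altogether,
\begin{equation}\label{eq:res}
\|L_hw\|_{\ell^2_h(\Lambda_t\cap\Omega)}\leq Ch^{1+s}t^{-1/2-2s}.
\end{equation}

In the quadratic form of $L_h$, keep only the pairs of points of which one lies outside $\Omega$. By \eqref{eq:kill} we get $\langle L_hw,w\rangle\geq c\|d^{-s}w\|_{\ell^2_h}^2$. With \eqref{eq:res} it follows that
\[
\|d^{-s}w\|_{\ell^2_h}\leq C\|d^sL_hw\|_{\ell^2_h(\Omega^h)}\leq Ch^{1/2},
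\]
and so $\|w\|_{\ell^2_h(\Lambda_t)}\leq Ct^{s+1/2}$. The same bound holds for $v$. Indeed, for $U\one_{\{d<4t\}}$ we use that convolution with $\Phi_h$ is uniformly bounded from $L^2$ to $\ell^2_h$, and for the rest of $U$ we use \eqref{eq:schur}. Thus $\|u\|_{\ell^2_h(\Lambda_t)}\leq Ct^{s+1/2}$ for every admissible pair.

In particular this holds for the pair $(1,1)$, whose discrete solution is $T_{\Omega^h}$. Returning to the original pair, Lemma~\ref{lem:max}$(b)$ and \eqref{eq:res} give
\[
\|w\|_{\ell^1_h}\leq C\sum_th^{1+s}t^{-1/2-2s}t^{s+1/2}\leq Ch.
\]
Finally $\|b\|_{\ell^1_h}\leq Ch$ by \eqref{eq:ext}.
\end{proof}

\begin{prop}\label{prop:point}
Under a uniform exterior ball condition, every admissible pair satisfies $|u-v|\leq Chd^{s-1}$ in $\Omega^h$.
\end{prop}

\begin{proof}
Let $D=\{x\in\Omega^h:\delta(x)\geq\ell h\}$. For $x\notin\Omega$ we have $|U(x-y)|\leq C|y|^s$, and $U(x-y)=0$ if $|y|<\delta(x)$. So $|v(x)|\leq Ch^2d(x)^{s-2}$. Together with Proposition~\ref{prop:sup}, this gives
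\begin{equation}\label{eq:data}
|u-v|\leq Ch^{1+s}d^{-1}\quad\text{off }D.
\end{equation}

Let $\epsilon=Mh$, where $M\geq\ell^2$ will be chosen. Let $g=(1+\delta/\epsilon)^{-1}$, let $Y$ be its $s$-harmonic extension from Lemma~\ref{lem:Y}, and put $b=\Phi_h*Y$. By \eqref{eq:key}, $L_hb=0$ in $D$. We claim that $b\geq g/2$ off $D$ if $M$ is large.

If $\delta(x)\leq M^{1/2}h$, Lemma~\ref{lem:Y} gives
\[
|b(x)-1|\leq C\int|\Phi(y)|\Big(\frac{\delta(x)+h|y|}\epsilon\Big)^sdy\leq CM^{-s/2}.
\]
Every other point $x\notin D$ lies outside $\Omega$. For $|y|\leq\delta(x)/2$ we then have $|Y(x-y)-g(x)|\leq Cg(x)|y|/\epsilon$, and for larger $y$ we use $0\leq Y\leq1$. Hence
\[
|b(x)-g(x)|\leq CM^{-1}g(x)+Ch^2\delta(x)^{-2}\leq CM^{-1}g(x).
\]
This proves the claim, and we fix $M$.

Since $g\geq h/d$, \eqref{eq:harm}, \eqref{eq:data} and Lemma~\ref{lem:max} yield $|u-v|\leq Ch^sb$. By Lemma~\ref{lem:Y}, $Y\leq C(h/d)^{1-s}$. As $d(x)\leq(1+|y|)d(x-hy)$, we conclude that $b\leq C(h/d)^{1-s}$.
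\end{proof}

\begin{lem}\label{lem:approx}
If $F$ is Lipschitz and $U$ solves \eqref{eq:cont}, then, in $\Omega$,
\[
|\Phi_h*U-U|\leq C(h/d)^{1+s}\omega(d)\|F\|_\infty+Ch^{1+s}d^s[F]_1.
\]
\end{lem}

\begin{proof}
For $\delta(x)\leq h$ this is contained in Proposition~\ref{prop:sup}. Otherwise write $\delta=\delta(x)$ and $w(y)=U(x+\delta y)-U(x)$. By Lemma~\ref{lem:omega}, $|w(y)|\leq C\omega(\delta)\|F\|_\infty(1+|y|)^s$ and $\delta^{2s}\leq C\omega(\delta)$. We use the interior estimate (C2) for $|y|\leq1/2$ and this growth bound for $|y|>1/2$, to get
\[
|w(y)+w(-y)|\leq C|y|^{1+s}\big(\omega(\delta)\|F\|_\infty+\delta^{1+2s}[F]_1\big).
\]
Integrate against the even kernel $\Phi_{h/\delta}$, and note that $1+s<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Extend $F$ as in the proof of Theorem~\ref{thm:sup} and put $F'=\varphi_h*F$. Then
\[
\|F'\|_\infty\leq\|F\|_\infty,\qquad\|F-F'\|_\infty+h[F']_1\leq Ch^\alpha[F]_\alpha.
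\]
Let $U'$, $u'$ and $v'$ correspond to the pair $(F',\varphi_h*F')$, which is admissible after division by $\|F\|_\infty$. By \eqref{eq:stab}, (C1) and Lemma~\ref{lem:approx}, in $\Omega^h$,
\[
|u-U|\leq|u'-v'|+C(h/d)^{1+s}\omega(d)\|F\|_\infty+Ch^\alpha\omega(d)[F]_\alpha.
\]
Part $(b)$ follows from Proposition~\ref{prop:point}. The $\ell^1_h$ bound in $(a)$ follows from Proposition~\ref{prop:L1}, because $\|(h/d)^{1+s}\|_{\ell^1_h(\Omega^h)}\leq Ch$. For the bound on $\mathcal K$ we may assume that $h$ is small, and we apply Lemma~\ref{lem:local} to $u'-v'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lead}}\label{sec:lead}

By extension and linearity we may assume that $F\in C^1_c(\R^n)$ and $0\leq F\leq1$. Since $\varphi$ is even, $\varphi_h*F-F=o(h)$ uniformly. By \eqref{eq:stab} we may therefore replace $f$ by $\varphi_h*F$. The pair $(F,f)$ is then admissible and $u\geq0$. Let $a$ be the boundary value of $U/\delta^s$, and let $\beta=s^2\kappa(\nu)a$ be that of $\delta^{1-s}W$; see (C4). Put
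\[
E=h^{-1}(u-\Phi_h*U)-\Phi_h*W.
\]
By \eqref{eq:key}, $L_hE=0$ in $\{x\in\Omega^h:\delta(x)\geq\ell h\}$. On compact subsets of $\Omega$ we have $\Phi_h*U-U=O(h^{1+s})$ and $\Phi_h*W\to W$ uniformly. So, by Lemma~\ref{lem:local}, it is enough to prove that $\|E\|_{\ell^1_h}\to0$. We fix a sequence $h\to0$.

\subsection{A priori bounds}
We have $|W|\leq C\delta^{s-1}$. Splitting $\{\delta\leq r\}$ into dyadic layers and using \eqref{eq:layer}, we find
\begin{equation}\label{eq:Wtail}
\int(r+|x-y|)^{-n-2}|W(y)|\,dy\leq Cr^{s-3},\qquad x\in\R^n,\ r>0.
\end{equation}
It follows that $|\Phi_h*W|\leq Cd^{s-1}$ in $\Omega$: take $r=h$ if $\delta(x)\leq h$, and otherwise take $r=\delta(x)$ for the part $|x-y|>\delta(x)/2$. With Proposition~\ref{prop:point} and \eqref{eq:ext} we obtain
\begin{equation}\label{eq:Ebound}
|E|\leq Cd^{s-1}\ \text{ in }\Omega^h,\qquad\|E\|_{\ell^1_h(\Z^n_h\setminus\Omega^h)}\leq Ch^s.
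\end{equation}

\subsection{The boundary layer}
Let $z\in\partial\Omega$ have an irrational normal $\nu$, and write $a=a(z)\geq0$, $\beta=\beta(z)$. Suppose that, along a subsequence, $x_h\in\Omega^h$, $x_h\to z$ and $\delta(x_h)/h\to t\geq1$. We claim that
\begin{equation}\label{eq:blow}
\limsup h^{1-s}|E(x_h)|\leq\varepsilon_z(t)\,t^{s-1},
\end{equation}
where $\varepsilon_z$ does not depend on the points $x_h$, and $\varepsilon_z(t)\to0$ as $t\to\infty$.

By \eqref{eq:stab}, $0\leq h^{-s}u(x_h+hm)\leq C(t+|m|)^s$ for $m\in\Z^n$. Passing to a subsequence, these functions converge pointwise to some $w\geq0$, and the sets $\{m:x_h+hm\in\Omega\}$ converge pointwise to a set $D$ with
\[
\{t+m\cdot\nu>0\}\subset D\subset\{t+m\cdot\nu\geq0\}.
\]
We have $w=0$ off $D$, and $L_1w=0$ in $D$ by dominated convergence. Proposition~\ref{prop:point} and Lemma~\ref{lem:approx} give
\[
|w(m)-a(t+m\cdot\nu)_+^s|\leq C(1+|t+m\cdot\nu|)^{s-1}.
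\]

Let $V$ be the profile of Lemma~\ref{lem:V} and let $\epsilon>0$. Consider the two functions
\[
y(m)=aV(t+m\cdot\nu)-w(m),\qquad y(m)=w(m)-aV(t-\epsilon+m\cdot\nu),
\]
with $D'=D$ for the first and $D'=\{t+m\cdot\nu\geq\epsilon\}$ for the second. In both cases $y$ is bounded, $L_1y=0$ in $D'$, $y\geq0$ off $D'$, and $y\to0$ uniformly as $m\cdot\nu\to+\infty$. This forces $y\geq0$. Indeed, suppose that $\inf y=-\iota<0$. Along a minimizing sequence $m_k\in D'$ the numbers $m_k\cdot\nu$ are bounded, so there is a fixed $j\in\Z^n$ with $m_k+j\notin D'$ for all $k$. Then
\[
0=L_1y(m_k)\leq\Sigma\,(y(m_k)+\iota)-\iota K(j),
\]
which is false for large $k$. Letting $\epsilon\to0$ we get $aV(t^-)\leq w(0)\leq aV(t)$. By Lemma~\ref{lem:V},
\[
w(0)=at^s+\beta t^{s-1}+o(t^{s-1})\quad\text{as }t\to\infty.
\]

By Lemma~\ref{lem:approx}, all limit points of $h^{-s}\Phi_h*U(x_h)$ are $at^s+O(t^{-1})$. In $h^{1-s}\int\Phi_h(y)W(x_h-y)\,dy$, the part $|y|>\delta(x_h)/2$ is $O(t^{s-3})$ by \eqref{eq:Wtail}. The other part converges to
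\[
\beta\int_{|y|\leq t/2}\Phi(y)(t-y\cdot\nu)^{s-1}dy=\beta t^{s-1}+O(t^{s-2}).
\]
These three expansions prove \eqref{eq:blow}.

\subsection{From the layer to the interior}
Fix a large $M$ and, for small $h$, let now $D=\{x\in\Omega^h:\delta(x)>Mh\}$. We first check that
\begin{equation}\label{eq:TD}
T_D(x)\leq C(\delta(x)-Mh+h)^s,\qquad x\in D,
\end{equation}
with $C$ independent of $M$. Let $z$ be a boundary point nearest to $x$, let $\rho$ be the radius of the exterior balls of $\Omega$, and put $p=z+Mh\nu(z)$. The closed ball of radius $\rho$ centered at $p-\rho\nu(z)$ does not meet $D$. So $D$ is contained in a translate of a fixed annulus, whose boundary passes through $p$. Lemma~\ref{lem:max} and \eqref{eq:stab} for this annulus give \eqref{eq:TD}.

Let $\delta_+=\delta\one_\Omega$. For $x\in D$ and a mesh point $y\notin D$ we have $|x-y|\geq\max\{h,\delta(x)-\delta_+(y)\}$. Hence $T_D(x)\leq C|x-y|^s$ and $|x-y|\geq\max\{h,Mh-\delta_+(y)\}$. We apply Lemma~\ref{lem:max}$(b)$ to $E\one_D$, noting that $L_h(E\one_D)=-L_h(E\one_{D^c})$ in $D$:
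\[
\|E\|_{\ell^1_h(D)}\leq Ch^{2n}\sum_{y\notin D}\sum_{x\in D}\frac{|E(y)|}{|x-y|^{n+s}}
\leq Ch^n\sum_{y\notin D}\frac{|E(y)|}{(h+Mh-\delta_+(y))^s}.
\]
By \eqref{eq:Ebound}, the points with $\delta_+(y)\leq\sqrt nh$ contribute at most $CM^{-s}$.

Let $\overline E$ be equal to $|E(y)|$ on the cube $y+h[-\frac12,\frac12)^n$, for each $y\in\Omega^h$, and to zero elsewhere. In normal coordinates, the remaining points contribute at most
\[
C\int_{\partial\Omega}\int_0^{2M}h^{1-s}\overline E\big(z+ht\nu(z)\big)\,|M-t|^{-s}\,dt\,dS(z).
\]
By \eqref{eq:Ebound}, $h^{1-s}\overline E(z+ht\nu(z))\leq Ct^{s-1}$. Define the bounded measurable function
\[
\varepsilon(z,t)=t^{1-s}\limsup_{h\to0}h^{1-s}\overline E\big(z+ht\nu(z)\big).
\]
By \eqref{eq:blow} and the hypothesis on the normal, $\varepsilon(z,t)\to0$ as $t\to\infty$ for almost every $z$. Since $\|E\|_{\ell^1_h(D^c)}\leq C(Mh)^s$, Fatou's lemma gives
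\[
\limsup_{h\to0}\|E\|_{\ell^1_h}\leq CM^{-s}+C\int_{\partial\Omega}\int_0^2\varepsilon(z,Mt)\,t^{s-1}|1-t|^{-s}\,dt\,dS(z).
\]
The right hand side tends to zero as $M\to\infty$, by dominated convergence.\qed

\section{Technical lemmas, the continuous Dirichlet problem and the half-space profile}\label{sec:tech}

\subsection{Kernels and layers}
The three lemmas of this subsection are standard, and we include short proofs.

\begin{lem}\label{lem:symbol}
Let $a>0$ and let $N>n+a$ be an integer. Suppose that $q\in C^N(\R^n\setminus\{0\})$ has bounded support and $|\partial^\gamma q(\xi)|\leq C|\xi|^{a-|\gamma|}$ for $|\gamma|\leq N$. Then its inverse Fourier transform is $O((1+|x|)^{-n-a})$.
\end{lem}

\begin{proof}
By integration by parts, the dyadic piece of $q$ at $|\xi|\sim2^{-j}$ contributes at most $C2^{-j(n+a)}(1+2^{-j}|x|)^{-N}$. Sum over $j\geq-C$.
\end{proof}

\begin{lem}\label{lem:K}
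For $m\neq0$, $c|m|^{-n-2s}\leq K(m)\leq C|m|^{-n-2s}$.
\end{lem}

\begin{proof}
The number $-K(m)$ is the $m$-th Fourier coefficient of $\sigma^s$. With a cutoff $\chi$ at the origin, write
\[
\sigma^s=\chi|\xi|^{2s}+\chi(\sigma^s-|\xi|^{2s})+(1-\chi)\sigma^s\quad\text{on }[-\pi,\pi]^n.
\]
The first term gives $-c_{n,s}|m|^{-n-2s}$ up to a rapidly decreasing error. The second gives $O(|m|^{-n-2s-2})$ by Lemma~\ref{lem:symbol}, and the third is smooth on the torus. Since $K>0$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:layer}
For $a>-1$, $x\in\R^n$ and $t,r>0$,
\begin{equation}\label{eq:layer}
\int_{\{\delta\leq t\}}(r+|x-y|)^{-n-a}dy\leq C_a\,t\,r^{-1-a}.
\end{equation}
If $t,r\geq h$, the same holds with $h^n\sum_y$ in place of the integral. Every $x\in\Omega^h$ lies within distance $Cd(x)$ of a mesh point outside $\Omega$, and
\begin{equation}\label{eq:kill}
L_h\one_{\Omega^h}\geq cd^{-2s}\quad\text{in }\Omega^h.
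\end{equation}
\end{lem}

\begin{proof}
As $\partial\Omega$ is compact and Lipschitz, $|\{\delta\leq t\}\cap B_\rho(x)|\leq Ct\rho^{n-1}$ for all $t,\rho>0$. Summing over $\rho=2^jr$ gives \eqref{eq:layer}, and the discrete version follows by comparison with integrals over cubes. By the exterior cone property, $B_{Cd(x)}(x)\setminus\Omega$ contains at least $c(d(x)/h)^n$ mesh points. With Lemma~\ref{lem:K}, this gives \eqref{eq:kill}.
\end{proof}

\subsection{The continuous Dirichlet problem}
We use the following published results. A general reference is \cite{FR}.

\begin{enumerate}[(C1)]
\item For $F\in L^\infty(\Omega)$, problem \eqref{eq:cont} has a unique solution $U\in C(\R^n)\cap H^s(\R^n)$. It equals $\int_\Omega G(\cdot,z)F(z)\,dz$, where $G\geq0$ is the symmetric Green function, and $|U|\leq\|F\|_\infty T$. Under a uniform exterior ball condition, $\|U\|_{C^{0,s}(\R^n)}\leq C\|F\|_\infty$ \cite[Proposition~1.1]{RS}.

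\item If $w$ is bounded and $Lw=g$ in $B_1$, then \cite[Section~2]{RS}
\[
\|w\|_{C^{1,s}(B_{1/2})}\leq C\Big(\|w\|_{L^\infty(B_1)}+\int_{\R^n}\frac{|w(y)|\,dy}{(1+|y|)^{n+2s}}+\|g\|_{C^{0,1}(B_1)}\Big).
\]

\item The $s$-harmonic extension to $\Omega$ of bounded continuous exterior data is given by the Poisson kernel $P(x,y)=c_{n,s}\int_\Omega G(x,z)|z-y|^{-n-2s}dz$, which has integral one over $\R^n\setminus\overline\Omega$ \cite{Bo}. In a bounded $C^{1,1}$ open set, the Green function estimates of \cite[Corollary~1.2]{CKS} imply, for all $n\geq1$,
\begin{equation}\label{eq:green}
G(x,z)\leq C\delta(x)^s|x-z|^{s-n}.
\end{equation}

\item Let $\Omega$ be smooth. Then $U/\delta^s$ extends continuously to $\overline\Omega$ \cite[Theorem~1.2]{RS}. For each $\beta\in C(\partial\Omega)$ there is a unique $W$, $s$-harmonic in $\Omega$ and zero outside, such that $\delta^{1-s}W$ extends continuously to $\overline\Omega$ with boundary value $\beta$. It is positive in $\Omega$ if $\beta>0$. See \cite{Ab}, where the boundary datum is normalized differently, and also \cite{Gr}.
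\end{enumerate}

Estimate \eqref{eq:green} also holds under a uniform exterior ball condition. Indeed, $\Omega$ is then contained in a translate of a fixed annulus whose boundary passes through a point of $\partial\Omega$ nearest to $x$, and the Green function increases with the domain.

\begin{lem}\label{lem:omega}
For $r>0$ and $\lambda\geq1$ we have $\omega(\lambda r)\leq2^n\lambda^s\omega(r)$. In particular $\omega(r)\geq cr^s$ for bounded $r$. Moreover, the solution to \eqref{eq:cont} satisfies
\[
|U(x)-U(y)|\leq C\omega(|x-y|)\|F\|_\infty,\qquad x,y\in\R^n.
\]
\end{lem}

\begin{proof}
Let $B_\rho(x)\subset\Omega$. In this ball, $T(y)$ is the sum of $c(\rho^2-|y-x|^2)^s$ and the integral of $T\geq0$ against the Poisson kernel of the ball, which is
\[
c\Big(\frac{\rho^2-|y-x|^2}{|z-x|^2-\rho^2}\Big)^s|y-z|^{-n}.
\]
Since $|y-z|\leq2|x-z|$, we obtain
\begin{equation}\label{eq:harnack}
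T(y)\geq2^{-n}\big(1-|y-x|^2/\rho^2\big)^s\,T(x),\qquad y\in B_\rho(x).
\end{equation}
If $r<\delta(x)\leq\lambda r$, take $\rho=\delta(x)$ and let $y$ be the point with $\delta(y)=r$ on a shortest segment from $x$ to $\partial\Omega$. Then $T(x)\leq2^n\lambda^sT(y)$, which proves the first assertion.

Let $\|F\|_\infty\leq1$. Let $I$ solve the Dirichlet problem with right hand side $F\one_\Omega$ in a ball containing $\overline\Omega$, so that $\|I\|_{C^{0,s}}\leq C$. Put $H=U-I$. For $|z|\leq1$, the function $H(\cdot+z)-H$ is $s$-harmonic in $\{x\in\Omega:\delta(x)>|z|\}$. Outside this set it is bounded by $2\omega(2|z|)+C|z|^s$. By the maximum principle, $|U(\cdot+z)-U|\leq C\omega(|z|)$. For $|z|>1$ it suffices that $U$ is bounded.
\end{proof}

The next bound also follows from the Besov regularity proved in \cite{BN}. We give a direct proof by the same method.

\begin{lem}\label{lem:L2}
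For all $t>0$, $\|T\|_{L^2(\{\delta\leq t\})}\leq Ct^{s+1/2}$.
\end{lem}

\begin{proof}
We may assume that $t$ is small. Let
\[
Q(w)=\frac{c_{n,s}}2\iint\frac{|w(x)-w(y)|^2}{|x-y|^{n+2s}}\,dx\,dy,\qquad J(w)=\tfrac12Q(w)-\int w.
\]
If $w\in H^s$ vanishes outside $\Omega$, then $Q(w-T)=2(J(w)-J(T))$. By the exterior cone property, also $Q(w)\geq c\int_\Omega w^2\delta^{-2s}$.

Take a chart in which $\Omega$ is the region above a Lipschitz graph in the direction $e$, and a smooth cutoff $0\leq\zeta\leq1$ supported in the chart. The diffeomorphism $\Theta(x)=x-t\zeta(x)e$ maps $\R^n\setminus\Omega$ into itself, and $|D\Theta-\mathrm{Id}|\leq Ct$. A change of variables gives $J(T\circ\Theta)\leq J(T)+Ct$. Hence
\[
\int_\Omega(T-T\circ\Theta)^2\delta^{-2s}\leq Ct.
\]
On $\{\zeta=1,\ \delta\leq ct\}$ we have $T\circ\Theta=0$, so the integral of $T^2$ over this set is at most $Ct^{1+2s}$. Finitely many charts cover $\partial\Omega$.
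\end{proof}

\begin{lem}\label{lem:Y}
Assume a uniform exterior ball condition and let $\epsilon>0$. Let $Y$ be the bounded continuous function that equals $g=(1+\delta/\epsilon)^{-1}$ outside $\Omega$ and is $s$-harmonic in $\Omega$. Then, in $\R^n$ and with $C$ independent of $\epsilon$,
\[
0\leq Y\leq C(1+\delta/\epsilon)^{s-1},\qquad0\leq1-Y\leq C(\delta/\epsilon)^s.
\]
\end{lem}

\begin{proof}
Only the points $x\in\Omega$ need attention. If $y\notin\overline\Omega$ and $z\in\Omega$, then $|z-y|\geq\delta(z)+\delta(y)$. Splitting at $|z-x|=|x-y|/2$, we find for $\gamma>0$
\[
\int_\Omega|x-z|^{s-n}|z-y|^{-n-\gamma}dz\leq C\delta(y)^{-\gamma}|x-y|^{s-n}.
\]
Using \eqref{eq:green} in each of the two variables, we deduce
\[
P(x,y)\leq C\min\big\{\delta(y)^{-s},\ \delta(x)^s\delta(y)^{-2s}\big\}\,|x-y|^{s-n}.
\]
By \eqref{eq:layer}, the integral of $|x-y|^{s-n}$ over $\{y\notin\Omega:t\leq\delta(y)\leq2t\}$ is at most $Ct(\delta(x)+t)^{s-1}$. Summing over $t\in2^\Z$,
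\begin{align*}
Y(x)&\leq C\delta(x)^{s-1}\sum_t\min\{1,\epsilon/t\}\,t^{1-s}\leq C(\epsilon/\delta(x))^{1-s},\\
1-Y(x)&\leq C\delta(x)^s\sum_t\min\{1,t/\epsilon\}\,t^{-s}\leq C(\delta(x)/\epsilon)^s.
\end{align*}
Since $0\leq Y\leq1$, the lemma follows.
\end{proof}

\subsection{The half-space profile}
The function $\kappa$ in \eqref{eq:kappa} is positive because $\sigma(t\nu)<t^2$. To see that it is continuous, choose $i$ with $\nu_i\neq0$. The integrand is bounded for $t\leq1$, and for $t\geq1$ it is at most $t^{-2}\log\big(t^2/(4\sin^2(t\nu_i/2))\big)$. This majorant depends continuously on $\nu_i$ in $L^1(1,\infty)$, so dominated convergence applies.

As is usual in fluctuation theory, the discrete analogue of $t_+^s$ is a renewal function.

\begin{lem}\label{lem:V}
Let $\nu$ be irrational. There is a nondecreasing function $V$ on $\R$, vanishing on $(-\infty,0)$, such that
\begin{gather}
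V(t)=t^s+s^2\kappa(\nu)t^{s-1}+o(t^{s-1})\quad\text{as }t\to\infty,\label{eq:Vasy}\\
\sum_{m\neq0}K(m)\big(V(t)-V(t+m\cdot\nu)\big)=0\quad\text{for }t\geq0.\label{eq:Vharm}
\end{gather}
\end{lem}

\begin{proof}
Consider the random walk on $\R$ with steps $\pm\nu_1,\dots,\pm\nu_n$, each with probability $1/(2n)$. Its characteristic function is $1-\sigma(\xi\nu)/(2n)$. Let $H\in(0,1]$ be its first strict ascending ladder height, with law $\mathsf P$ and characteristic function $\psi$. Put $\mu=\E H$ and $\mu_2=\E H^2$. Since the walk is symmetric, the Wiener--Hopf factorization \cite[Section~XVIII.3]{Fe} says that $\sigma(\xi\nu)$ is a constant multiple of $|1-\psi(\xi)|^2$. Letting $\xi\to0$ identifies the constant:
\begin{equation}\label{eq:WH}
\sigma(\xi\nu)=\mu^{-2}|1-\psi(\xi)|^2,\qquad\xi\in\R.
\end{equation}
As $\nu$ is irrational, this vanishes only at $\xi=0$. So $H$ is nonarithmetic.

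The functions $1-\E e^{-\lambda H}$ and $\lambda$ have positive real part for $\operatorname{Re}\lambda>0$, hence they are outer functions there. By \eqref{eq:WH}, for $\lambda>0$,
\[
\log\frac{1-\E e^{-\lambda H}}{\mu\lambda}=\frac1\pi\int_0^\infty\frac\lambda{\lambda^2+\xi^2}\log\frac{\sigma(\xi\nu)}{\xi^2}\,d\xi.
\]
Dividing by $\lambda$ and letting $\lambda\to0$, we recover Siegmund's formula $\kappa(\nu)=\mu_2/(2\mu)$.

Define two measures on $[0,\infty)$ by
\[
\mathsf A=\sum_{k\geq0}(-1)^k\binom sk\mathsf P^{*k},\qquad
\mathsf R=\sum_{k\geq0}\frac{\Gamma(k+s)}{\Gamma(s)\,k!}\,\mathsf P^{*k}.
\]
The first is finite, with Fourier transform $(1-\psi)^s$. The second is locally finite, and $\mathsf A*\mathsf R$ is the Dirac mass. Set $V(t)=\Gamma(1+s)\mu^s\,\mathsf R([0,t])$.

Let $N_t=\min\{k:H_1+\dots+H_k>t\}$, where the $H_i$ are independent copies of $H$. Summing the coefficients of $\mathsf R$ over $k<N_t$, we get, for $t\geq0$,
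\[
V(t)=\mu^s\,\E\frac{\Gamma(N_t+s)}{\Gamma(N_t)}
=\mu^s\,\E\Big[N_t^s+\frac{s(s-1)}2N_t^{s-1}+O(N_t^{s-2})\Big].
\]
Put $\theta=t/\mu$. For bounded positive nonarithmetic steps, renewal theory \cite[Chapters~2 and~3]{Gut} gives, as $t\to\infty$,
\[
\E(N_t-\theta)\to\frac{\mu_2}{2\mu^2},\qquad
\E(N_t-\theta)^2=\Big(\frac{\mu_2}{\mu^2}-1\Big)\theta+o(t),\qquad
\E|N_t-\theta|^3=O(t^{3/2}).
\]
Since $N_t\geq t$, the remainders in Taylor's formula at $\theta$ are controlled by these moments, and
\[
\mu^{-s}V(t)=\theta^s+s\theta^{s-1}\Big[\frac{\mu_2}{2\mu^2}+\frac{s-1}2\Big(\frac{\mu_2}{\mu^2}-1\Big)+\frac{s-1}2\Big]+o(t^{s-1}).
\]
The bracket equals $s\mu_2/(2\mu^2)$, which proves \eqref{eq:Vasy}.

The left hand side of \eqref{eq:Vharm} is $\mathsf L*V(t)$, where $\mathsf L$ is the finite measure with Fourier transform $\sigma(\xi\nu)^s$. The series converges absolutely, because $V-t_+^s$ is bounded and $\sum K(m)|m|^s<\infty$. By \eqref{eq:WH}, $\mathsf L=\mu^{-2s}\check{\mathsf A}*\mathsf A$, where $\check{\mathsf A}$ is the reflection of $\mathsf A$. For $\tau>0$, the function $V_\tau=V(\cdot+\tau)-V$ is bounded, and $\mathsf A*V_\tau$ is a multiple of $\one_{[-\tau,0)}$. As $\check{\mathsf A}$ is supported in $(-\infty,0]$, it follows that $\mathsf L*V_\tau=0$ on $[0,\infty)$. Thus $\mathsf L*V$ is constant on $[0,\infty)$.

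Finally, $|V(t+y)-V(t)|\leq C(1+|y|)^s$, and for fixed $y$ this difference tends to zero as $t\to\infty$. By dominated convergence, the constant is zero.
\end{proof}

\end{document}
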